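\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mbf}{\mathbf}
\newcommand{\ra}{\rightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ohat}{\widehat{\mathcal{O}}}
\newcommand{\what}{\widehat{\omega}}
\newcommand{\ctens}{\widehat{\otimes}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Cp}{\mathbb{C}_{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xw}{\mathcal{X}_{w}}
\newcommand{\Xinf}{\mathcal{X}_{\infty}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
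\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dg}{\dagger}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}

\title{The overconvergent Eichler-Shimura map without classical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chojecki-Hansen-Johansson on the kernel, the image and the splitting of the overconvergent Eichler-Shimura map over the eigencurve of a compact Shimura curve. Near each of the two ordinary loci, an explicit unipotent matrix puts the sheaf of distributions in triangular form, and its finite slope cohomology can then be read off in any weight. The proof uses no classicality theorem, no density of classical points and no Sen operator.
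\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ be a compact Shimura curve over $\Qp$, with its rank two local system $\mc{T}$ and its modular line bundle $\omega$, and let $k\geq 2$. The $p$-adic Eichler-Shimura theorem of Faltings (\cite{fal}, for modular curves) takes the form of an exact sequence
\begin{multline*}
0 \ra H^{1}(\X_{\Cp},\omega^{2-k})(k-2) \ra H^{1}(\X_{\Cp},\Sym^{k-2}\mc{T})\otimes\Cp \\ \ra H^{0}(\X_{\Cp},\omega^{k-2}\otimes\Omega^{1})(-1) \ra 0.
\end{multline*}
Why are there only two outer terms? The Hodge-Tate filtration cuts $\Sym^{k-2}\mc{T}\otimes\ohat$ into $k-1$ line bundles, each of which has local cohomology in degrees $0$ and $1$. The degree $0$ part of each piece cancels the degree $1$ part of the next, and only the two ends survive.

\medskip

For a $p$-adic weight one replaces $\Sym^{k-2}$ by a module of distributions. Andreatta-Iovita-Stevens (\cite{ais}) and Chojecki-Hansen-Johansson (\cite{chj}) construct an analogue of the right hand map, and study it by specializing to classical weights and interpolating. Our aim is to show that it is easier to run the cancellation directly in the $p$-adic weight.

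\subsection{The overconvergent Eichler-Shimura map}

Let $\mc{C}$ be the eigencurve of $\X$ and $\mc{C}^{\sm}$ its smooth locus. Let $\mbf{V}$ and $\mc{M}^{\dg}$ be the coherent sheaves of overconvergent modular symbols and forms on $\mc{C}$, and let
$$ \mc{ES}\,:\,\mbf{V}_{\Cp}\ra\mc{M}^{\dg}_{\Cp}(-1) $$
be the map of \cite{chj}, with kernel $\mc{K}$ and image $\mc{I}$. Write $\chi:\Zp^{\times}\ra\oo(\mc{C})^{\times}$ for the weight character and $u=\chi'(1)$ for its derivative; in classical weight $k$ we have $\chi(t)=t^{k-2}$ and $u=k-2$. Let $\epsilon$ be the cyclotomic character of $G=G_{\Qp}$, and put $\epsilon_{\mc{C}}=\chi\circ\epsilon$.

\begin{theo}\label{main}
\begin{enumerate}
\item The sheaves $\mbf{V}$ and $\mc{M}^{\dg}$ are locally free on $\mc{C}^{\sm}$, and $\mc{K}$ and $\mc{I}$ are locally free on $\mc{C}^{\sm}_{\Cp}$. The cokernel of $\mc{ES}$ has Zariski closed support of dimension $0$ in $\mc{C}_{\Cp}$.
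\item The semilinear action of $G$ on $\mc{K}(\epsilon_{\mc{C}}^{-1})$ is trivial: its invariants form a coherent sheaf $\mc{K}^{0}$ on $\mc{C}$, locally free on $\mc{C}^{\sm}$, and $\mc{K}^{0}\ctens\Cp=\mc{K}(\epsilon_{\mc{C}}^{-1})$.
\item The sequence $0\ra\mc{K}\ra\mbf{V}_{\Cp}\ra\mc{I}\ra 0$ splits locally on $\mc{C}^{\sm}$. On the dense Zariski open set $\{u\neq -1\}$ of $\mc{C}$, and on every open subset of it, there is exactly one $G$-equivariant splitting. This splitting is Hecke-equivariant.
\end{enumerate}
\end{theo}

This contains the main theorem of \cite{chj} (Theorem 1.4 there), in which (2) and (3) are stated over $\mc{C}^{\sm}$ and the open set is not specified. In \S\ref{sec:noncrit} we also recover the supplement in \cite[Theorem 5.11]{chj}, that $\mc{ES}$ is surjective at non-critical classical points. The comparison in \cite{chj} between different definitions of overconvergent forms is a separate matter, which we do not discuss.

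\medskip

Here is the proof in outline. Let $\D$ be the sheaf of distributions and $\mf{z}$ the Hodge-Tate period. Near the multiplicative ordinary locus the matrix $\smat{1}{0}{\mf{z}}{1}$ makes $\D$ upper triangular. Near the other ordinary locus $\smat{1}{1/\mf{z}}{0}{1}$ makes it lower triangular. Adjacent graded pieces cancel as above, up to a factor $i+1$ in the first case and $u-i$ in the second. The filtrations are infinite, but Taylor's formula shows that $U_{p}$ has large slope beyond a finite step. The first locus therefore contributes the overconvergent forms, and the second contributes a space of sections defined over $\Qp$, twisted by $\epsilon_{\mc{C}}$. The rest of the curve contributes nothing, since a power of $U_{p}$ carries it close to the first locus.

\subsection{Comparison with earlier work}

The proof in \cite{chj} establishes Faltings's theorem for $\X$, factors $\mc{ES}$ through it in classical weights, and applies the control theorems of Stevens and Coleman. It then concludes by the Zariski density of classical points and Sen's theory in families. None of these steps occurs here. The construction of $\mc{ES}$ is shorter too: we work with Banach modules over affinoid weights, so small weights, profinite filtrations and mixed completed tensor products are not needed. We take from \cite{chj} the definitions of the sheaves, the formula for the map, and the approximation argument in Lemma \ref{line}, but we quote none of its results.

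\medskip

Several of the ideas have appeared elsewhere. The cancellation, and Lemma \ref{theta} on which it rests, are due to Faltings. For modular curves, Andreatta and Iovita (\cite{ai}) prove the counterparts of our Propositions \ref{first} and \ref{sharp}; filtering the distribution sheaf near the ordinary loci, and the factors $u-i$, should be credited to them. They extend classes to the whole curve by Kassaei's method of gluing modulo powers of $p$, followed by successive approximation. We use instead one exact sequence of cohomology with supports, which also gives the kernel. Such supports come from the higher Coleman theory of Boxer-Pilloni (\cite{bp}). With them Rodr\'iguez Camargo (\cite{rc}), who also works over affinoid weights, relates the kernel to the second ordinary locus and proves exactness in small slope near a classical weight. Diao-Rosso-Wu (\cite{drw}) use pro-\'etale cohomology with supports for the same purpose on Siegel threefolds. Finally, Pan (\cite{pan}) and Boxer-Calegari-Gee-Pilloni (\cite{bcgp}) obtain far-reaching Eichler-Shimura theorems for completed cohomology from geometric Sen theory, which we do not require.

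\subsection{Notation, quoted results and an outline of the paper}\label{sec:quoted}

Rigid spaces are viewed as adic spaces. The symbol $\ctens$ is the usual completed tensor product over $\Qp$ or $\Zp$, and $E_{\Cp}=E\ctens\Cp$. A \emph{weight} $(S,\chi)$ is either the ring of a connected open affinoid of weight space (an \emph{open} weight) or the residue field of a closed point, together with its tautological character. Thus $S$ is a principal ideal domain. For open weights $u=\chi'(1)$ is non-constant.

For $U\sub\X$ open and $\F$ a pro-\'etale sheaf, $H^{q}(U,\F)$ always means cohomology of $U_{\Cp}$, while $\F(U)$ means sections over $\Qp$. We write $\nu$ for the projection from the pro-\'etale to the \'etale site.

\medskip

We use standard rigid geometry, the basic geometry of $\X$ (\S\ref{sec:shimura}), the eigenvariety construction needed to state the theorem (\S\ref{sec:slopes}), and the following three results.

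\medskip

\noindent\textbf{(A)} (Scholze; \cite[Lemmas 4.10 and 5.5, Theorem 5.1, Corollary 6.19]{sch}, \cite[Proposition 3.23]{survey}.) On a smooth rigid curve over $\Qp$ we have $\nu_{\ast}\ohat=\oo$. Over $\Cp$ we have $R^{q}\nu_{\ast}\ohat=\Omega^{q}(-q)$, naturally for \'etale maps; on small affinoids this cohomology is computed by a two-term complex of Banach spaces with closed image. The sheaves $\oo^{+}/p^{n}$ are almost acyclic on affinoid perfectoids. For a proper curve and a finite local system $\mb{L}$ of $\Zp$-modules, $R\Gamma(\mb{L})\otimes\oo_{\Cp}\ra R\Gamma(\mb{L}\otimes\oo^{+})$ is an almost isomorphism.

\medskip

\noindent\textbf{(B)} (Tate; \cite[\S3]{tate}, \cite[Proposition 4.1.1]{bc}.) We have $\Cp^{G}=\Qp$ and $\Cp(1)^{G}=0$. Let $H=\ker\epsilon$ and $k_{n}=\Qp(\mu_{p^{n}})$, and for large $n$ let $\gamma_{n}$ topologically generate $\Gal(k_{\infty}/k_{n})$. Then $H^{1}(H,\Cp)=0$, and $\Cp^{H}=k_{n}\oplus k_{n}^{\perp}$ with $k_{n}^{\perp}$ closed and $\gamma_{n}$-stable. On $k_{n}^{\perp}$ the operator $\gamma_{n}-1$ has an inverse, bounded independently of $n$.

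\medskip

\noindent\textbf{(C)} (Fresnel-Matignon; \cite{fm}.) An irreducible, separated, quasicompact rigid curve is affinoid or projective.

\medskip

All our coefficient sheaves have the form $\F=\F^{+}[1/p]$, where $\F^{+}$ is pro-\'etale locally $E^{\circ}\ctens\ohat^{+}=\varprojlim_{n}E^{\circ}\otimes\oo^{+}/p^{n}$ for an open bounded lattice $E^{\circ}$ in a Banach space. By almost acyclicity and \cite[Lemma 3.18]{sch}, for quasicompact $U$ we have
\begin{equation}\label{rlim}
R\Gamma(U,\F)=\Big(R\varprojlim_{n}R\Gamma(U,\F^{+}/p^{n})\Big)[1/p].
\end{equation}

In \S\ref{sec:forms} and \S\ref{sec:symbols} we set up forms and symbols. In \S\ref{sec:sheaves} we triangularize $\D$, carry out the cancellation and define $\mc{ES}$. Theorem \ref{main} is proved in \S\ref{sec:results}. The appendix contains two lemmas on semilinear Galois actions.

\section{Overconvergent modular forms}\label{sec:forms}

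\subsection{Shimura curves}\label{sec:shimura}

As in \cite{chj}, fix an indefinite quaternion division algebra over $\mb{Q}$ which is split at $p$, and a neat tame level $K^{p}$ with $\det K^{p}=(\widehat{\mb{Z}}^{p})^{\times}$. Let $K_{0}(p)$ be the group of $\gamma=\smat{a}{b}{c}{d}\in\GL_{2}(\Zp)$ with $p\mid c$. The Shimura curve $X$ of level $K^{p}K_{0}(p)$ is smooth, projective and geometrically connected of genus at least $2$, and $\omega^{2}\cong\Omega^{1}$ by Kodaira-Spencer (\cite[\S4]{dt}). Let $\X$ be its adic space over $\Qp$.

The Tate module $\mc{T}$ of the universal $p$-divisible group of height two has $\det\mc{T}\cong\Zp(1)$. With $\what=\omega\otimes\ohat$, it sits in the Hodge-Tate sequence
\begin{equation}\label{ht}
0\ra\what^{-1}(1)\ra\mc{T}\otimes\ohat\overset{\HT}{\longrightarrow}\what\ra 0 .
\end{equation}
Let $\Xinf\ra\X$ be the pro-\'etale $K_{0}(p)$-torsor of bases $e_{1},e_{2}$ of $\mc{T}$ adapted to the level structure. It has a right action of $\GL_{2}(\Qp)$, and the period map $\mf{z}=\HT(e_{1})/\HT(e_{2}):\Xinf\ra\mb{P}^{1}$ satisfies
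$$ \gamma^{\ast}\mf{z}=\frac{a\mf{z}+c}{b\mf{z}+d}. $$
It is invariant under the Hecke correspondences away from $p$ (\cite[Theorem IV.1.1]{torsion}, \cite[\S2]{cs}).

\begin{lemm}\label{theta}
The connecting map $\theta:\nu_{\ast}\what\ra R^{1}\nu_{\ast}\what^{-1}(1)$ of (\ref{ht}) on $\X_{\Cp}$ is an isomorphism.
\end{lemm}

\begin{proof}
By (A), $\theta$ is an $\oo$-linear map $\omega\ra\omega^{-1}\otimes\Omega^{1}\cong\omega$, hence a constant. Suppose that it is zero. Then $\nu_{\ast}(\mc{T}\otimes\ohat)$ is an extension of $\omega$ by $\omega^{-1}(1)$. Its class lies in $H^{1}(\X_{\Cp},\omega^{-2})(1)^{G}$, which vanishes by (B). So (\ref{ht}) splits, and a non-zero section of $\omega^{2}\cong\Omega^{1}$ gives a non-zero section of $\mc{T}^{\otimes2}\otimes\ohat$ which vanishes at some point. But by (A) the sections of this sheaf are $H^{0}(\X,\mc{T}^{\otimes2})\otimes\Cp$, and this space injects into every fibre.
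\end{proof}

\subsection{Neighbourhoods of the two ordinary loci}

Fix a weight $(S,\chi)$ and integers $w>s\geq1$ such that $y\mapsto\chi(1+p^{s}y)$ is given by a power series in $S^{\circ}\langle y\rangle$. Put $\mf{x}=-1/\mf{z}$, so that $\gamma^{\ast}\mf{x}=(d\mf{x}-b)/(a-c\mf{x})$. Each of the following conditions defines a quasicompact $K_{0}(p)$-stable open subset of $\Xinf$, and hence a quasicompact open subset of $\X$:
\begin{align*}
\Xw &:\quad |\mf{z}-y|\leq|p|^{w}\ \text{ for some } y\in p\Zp;\\
\Y &:\quad |\mf{x}-y|\leq|p|^{w}\ \text{ for some } y\in\Zp;\\
\X' &:\quad |\mf{x}-y|\geq|p|^{w}\ \text{ for all } y\in\Zp \quad (\mf{x}=\infty\text{ is allowed}).
\end{align*}
Then $\Xw\sub\X'$ and $\X=\X'\cup\Y$. We set $\Y'=\X'\cap\Y$ and $\Z=\X\setminus\X'\sub\Y$. The sets $\Xw$ and $\Y$ are disjoint. They are non-empty, because every $\GL_{2}(\Qp)$-orbit in $\mb{P}^{1}(\Cp)$ accumulates at $0$ and $\infty$. So $\Xw$, $\Y$ and $\Y'$ are affinoid by (C).

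\medskip

From now on $W$ denotes either $\Xw$ or $\Y$, and $W_{\infty}$ is its preimage in $\Xinf$. On $W_{\infty}$ the sheaf $\what$ has a generator $\mf{s}$ with $\gamma^{\ast}\mf{s}=j(\gamma)\mf{s}$ for $\gamma\in K_{0}(p)$, namely
$$ \mf{s}=\HT(e_{2}),\ \ j=b\mf{z}+d\ \text{ for }\Xw;\qquad \mf{s}=\HT(e_{1}),\ \ j=a-c\mf{x}\ \text{ for }\Y. $$
In both cases $j(\gamma)$ lies locally in $\Zp^{\times}(1+p^{w}\ohat^{+})$, a group to which $\chi$ extends by its power series.

\subsection{Line bundles of $p$-adic weight}

Suppose that $\tau(\gamma)$ is a cocycle of automorphisms of $E\ctens\ohat$ on $W_{\infty}$. The \emph{sheaf with cocycle $\tau$} on $W$ has as sections over $U$ the sections $f$ of $E\ctens\ohat$ over $U\times_{\X}\Xinf$ with $\tau(\gamma)\gamma^{\ast}f=f$ for all $\gamma\in K_{0}(p)$.

For a character $\lambda(t)=\chi(t)^{\pm1}t^{n}$ with $n\in\mb{Z}$, let $\what^{\lambda}$ be the sheaf with $E=S$ and cocycle $\lambda(j)$. Since $\det\mc{T}\cong\Zp(1)$, multiplying a cocycle by $\lambda'(\det\gamma)$ twists the sheaf by the Galois character $\lambda'\circ\epsilon$. Over $\Cp$ this affects only the Galois action.

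\begin{lemm}\label{line}
There is a line bundle $\omega^{\lambda}$ on $W\times\Sp S$ such that, for every affinoid open $U\sub W$ and $q\geq 0$,
$$ H^{q}(U,\what^{\lambda})=\Gamma(U\times\Sp S,\,\omega^{\lambda}\otimes\Omega^{q}_{\X})\ctens\Cp(-q). $$
Moreover the connecting map $H^{0}(U,\what^{\lambda}\otimes\what)\ra H^{1}(U,\what^{\lambda}\otimes\what^{-1}(1))$ of (\ref{ht}) tensored with $\what^{\lambda}$ is bijective.
\end{lemm}

\begin{proof}
Locally on $W$ write $\mf{s}=t\eta$, where $\eta$ generates $\omega$. Then $t$ is a unit at infinite level and $\gamma^{\ast}t=j(\gamma)t$. The sheaves $\ohat^{+}/p^{n}=\oo^{+}/p^{n}$ come from the \'etale site, so on an \'etale cover of some finite level there is a unit $t'$ of $\oo$ with $t'/t\in1+p^{w}\ohat^{+}$. On that cover $\lambda(t'/t)$ is a basis of $\what^{\lambda}$ over $S\ctens\ohat$. The transition functions lie in $\nu_{\ast}(S\ctens\ohat)=S\ctens\oo$, and define $\omega^{\lambda}$ by \'etale descent.

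Applying the exact functor $S\ctens-$ to the complexes in (A) gives $R^{q}\nu_{\ast}(S\ctens\ohat)=S\ctens\Omega^{q}(-q)$ over $\Cp$. Thus $R^{q}\nu_{\ast}\what^{\lambda}$ is the direct image of $\omega^{\lambda}\otimes\Omega^{q}_{\X}(-q)$, which is acyclic on affinoids. This gives the formula. The connecting map is induced by $1\otimes\theta$.
\end{proof}

The \emph{overconvergent modular forms} of weight $(S,\chi)$ are the elements of
$$ M^{\dg,w}=\Gamma(\Xw\times\Sp S,\,\omega^{\chi}\otimes\Omega^{1}_{\X}). $$
This is the definition of \cite[\S2.5]{chj}, and $H^{1}(\Xw,\what^{\chi})=M^{\dg,w}_{\Cp}(-1)$.

\section{Overconvergent modular symbols}\label{sec:symbols}

\subsection{Distributions and two filtrations}\label{sec:dist}

Let $A$ be the Banach $S$-module of functions $\Zp\ra S$ which are analytic on each coset of $p^{s}\Zp$, and let $A^{\circ}$ be its unit ball. Polynomials are dense in $A$ (Amice). Let $D$ be the Banach dual of $A$ over $S$, with unit ball $D^{\circ}$. The monoid generated by $K_{0}(p)$ and $\smat{p}{0}{0}{1}$ acts on $A^{\circ}$ and $D^{\circ}$ by
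\begin{equation}\label{action}
(f\cdot\gamma)(x)=\chi(cx+d)\,f\Big(\frac{ax+b}{cx+d}\Big),\qquad(\gamma\mu)(f)=\mu(f\cdot\gamma).
\end{equation}
Take $\gamma=1+p^{s}\Xi$ with $\Xi$ a matrix of variables. Expanding (\ref{action}) on each coset gives $f\cdot\gamma=\sum_{\alpha}\Xi^{\alpha}\rho_{\alpha}(f)$, where $\Xi^{\alpha}$ runs over the monomials in the entries and $\rho_{\alpha}\in\End(A^{\circ})$. This has two consequences. First, $K_{0}(p)$ acts on $D^{\circ}/p^{n}$ through a finite quotient. Second, the series converges in $\End(A^{\circ})\ctens\ohat^{+}$ for $\Xi\in pM_{2}(\ohat^{+})$. As $w>s$, the formulas (\ref{action}) therefore define an action on $D^{\circ}\ctens\ohat^{+}$ of the group
$$ \mc{G}_{w}=K_{0}(p)\cdot(1+p^{w}M_{2}(\ohat^{+})). $$

Let $\delta_{i}\in D$ send a function to its $i$-th Taylor coefficient at $0$, so that $p^{si}\delta_{i}\in D^{\circ}$. Put
$$ F^{n}=\{\mu\in D\mid\mu(x^{i})=0\text{ for }i<n\},\qquad E_{n}=\bigoplus_{i<n}S\delta_{i}. $$
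Then $D=E_{n}\oplus F^{n}$ and $\bigcap_{n}F^{n}=0$. Upper triangular elements of $\mc{G}_{w}$ preserve the degree of a polynomial, so they preserve $F^{n}\ctens\ohat$. Lower triangular elements fix the point $x=0$, so they preserve $E_{n}\ctens\ohat$. For $\pi=\smat{p^{m}}{0}{0}{1}$ with $m>s$, Taylor's formula for $f(p^{m}x)$ reads
\begin{equation}\label{taylor}
\pi\mu=\sum_{i\geq0}p^{mi}\mu(x^{i})\,\delta_{i}.
\end{equation}
If $\mu\in D^{\circ}$, the $i$-th term lies in $p^{(m-s)i}D^{\circ}$.

\subsection{Slope decompositions}\label{sec:slopes}

A triangulation of $X(\mb{C})$ gives a finite complex $C^{\bullet}(D)$, whose terms are finite sums of copies of $D$, and which computes $H^{\ast}(X(\mb{C}),D)$. We recall the output of the eigenvariety construction (\cite{buz}, \cite[\S\S3--4]{han}).

A \emph{slope datum} is an open weight $(S,\chi)$ with a rational number $h\geq0$ such that $C^{\bullet}(D)$ and $M^{\dg,w}$ have slope $\leq h$ decompositions for $U_{p}$. The slope $\leq h$ parts are finite over $S$. There is a monic $Q\in S[t]$ with $Q(0)\in S^{\times}$, whose roots have valuation $\leq h$ at every point, such that $Q(U_{p})$ is zero on these parts and bijective on their closed complements. Let
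$$ V=H^{1}(X(\mb{C}),D)_{\leq h},\qquad M=M^{\dg,w}_{\leq h}. $$
These modules do not depend on $s$ and $w$. Let $\mb{T}\sub\End_{S}(V\oplus M)$ be the $S$-algebra generated by $U_{p}$ and the unramified Hecke operators. The affinoids $\Sp\mb{T}$ glue to $\mc{C}$, and the modules $V$ and $M$ glue to $\mbf{V}$ and $\mc{M}^{\dg}$. Each closed point $y$ of $\mc{C}$ lies in such an affinoid with $h=v_{p}(U_{p}(y))$. (In \cite{chj} the curves attached to $V$ and to $M$ are first identified, and $\mc{C}$ is their common value. It is then the curve just described. Our proof does not use this identification.)

\medskip

The module $D^{\circ}/p^{n}$ is a union of finite $K_{0}(p)$-modules, so it defines a filtered union of finite local systems on $\X$. Put
$$ \D^{+}=\varprojlim_{n}\,(D^{\circ}/p^{n}\otimes\oo^{+}),\qquad\D=\D^{+}[1/p]. $$
In other words, $\D$ is the sheaf with $E=D$ and cocycle $\gamma$.

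\begin{prop}\label{comparison}
There is a Hecke-equivariant isomorphism $R\Gamma(\X,\D)\cong C^{\bullet}(D)\ctens\Cp$. For a slope datum, $V$ has a natural continuous $G$-action, and $V_{\Cp}$ is a Hecke- and $G$-equivariant direct summand of $H^{1}(\X,\D)$. The projection $\pr$ onto it sends $H^{1}(\X,\D^{+})$ to a bounded set.
\end{prop}

\begin{proof}
Cohomology of $\X$ commutes with filtered colimits. The comparison of \'etale and singular cohomology thus gives $R\Gamma(\X,D^{\circ}/p^{n})\cong C^{\bullet}(D^{\circ}/p^{n})$, and (A) almost identifies $R\Gamma(\X,\D^{+}/p^{n})$ with $C^{\bullet}(D^{\circ}/p^{n})\otimes\oo_{\Cp}$. Taking $R\varprojlim$ we obtain a $G$-action on $H^{1}(X(\mb{C}),D^{\circ})$ and a compatible almost isomorphism $R\Gamma(\X,\D^{+})\cong C^{\bullet}(D^{\circ})\ctens\oo_{\Cp}$.

The projection is induced by a bounded projector on the complex. It commutes with $G$ and the Hecke operators, since its image and kernel are the kernel and image of $Q(U_{p})$. Finally $H^{1}(X(\mb{C}),D^{\circ})/p^{n}$ embeds in the discrete $G$-module $H^{1}(\X,D^{\circ}/p^{n})$, and $H^{1}(X(\mb{C}),D^{\circ})$ has bounded image in $V$. So the action on $V$ is continuous.
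\end{proof}

\section{Sheaves on the pro-\'etale site}\label{sec:sheaves}

\subsection{Two triangular forms}\label{sec:frames}

On $W_{\infty}$ we change the frame of $\D$ by $\mu\mapsto g\mu$, with $g\in\mc{G}_{w}$ as below. This replaces the cocycle $\gamma$ by $\tau(\gamma)=g\gamma(\gamma^{\ast}g)^{-1}$, and multiplying out gives
\begin{align*}
W&=\Xw: & g&=\mat{1}{0}{\mf{z}}{1}, & \tau(\gamma)&=\mat{\det\gamma/j}{b}{0}{j};\\
W&=\Y: & g&=\mat{1}{-\mf{x}}{0}{1}, & \tau(\gamma)&=\mat{j}{0}{c}{\det\gamma/j}.
\end{align*}
Hence the $F^{n}$ define subsheaves $\F^{n}\sub\D$ on $\Xw$, and the $E_{n}$ define subsheaves $\E_{n}\sub\D$ on $\Y$. Write $\LL_{i}$ for $\F^{i}/\F^{i+1}$ on $\Xw$, and for $\E_{i+1}/\E_{i}$ on $\Y$. If $t_{1},t_{2}$ are the diagonal entries of $\tau$, then in both cases $\LL_{i}$ has cocycle $\lambda_{i}=\chi(t_{2})(t_{1}/t_{2})^{i}$. So it is a Galois twist of some $\what^{\lambda}$, and in particular
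\begin{equation}\label{ends}
\LL_{0}=\what^{\chi}\ \text{ on }\Xw,\qquad\LL_{0}=\what^{\chi^{-1}}(\chi\circ\epsilon)\ \text{ on }\Y.
\end{equation}
By Lemma \ref{line}, for $U\sub W$ affinoid the $S$-modules $H^{q}(U,\LL_{i})$ are torsion-free, and they vanish for $q\geq2$.

\begin{lemm}\label{step}
Let $U\sub W$ be an affinoid open and let $i\geq0$.
\begin{enumerate}
\item If $W=\Xw$, the connecting map $H^{0}(U,\LL_{i})\ra H^{1}(U,\LL_{i+1})$ of $\F^{i}/\F^{i+2}$ is bijective.
\item If $W=\Y$, the connecting map $H^{0}(U,\LL_{i+1})\ra H^{1}(U,\LL_{i})$ of $\E_{i+2}/\E_{i}$ is $u-i$ times a bijection.
\end{enumerate}
\end{lemm}

\begin{proof}
In the two cases (\ref{action}) gives, respectively,
\begin{align*}
x^{i+1}\cdot\tau&=\lambda_{i}t_{2}^{-1}\big(t_{1}x^{i+1}+(i+1)b\,x^{i}+\text{lower terms}\big),\\
x^{i}\cdot\tau&=\lambda_{i}t_{2}^{-1}\big(t_{2}x^{i}+(u-i)c\,x^{i+1}+\text{higher terms}\big).
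\end{align*}
In the basis $\delta_{i+1},\delta_{i}$ the cocycles of our rank two sheaves are therefore
$$ \lambda_{i}t_{2}^{-1}\mat{t_{1}}{(i+1)b}{0}{t_{2}}\qquad\text{and}\qquad\lambda_{i}t_{2}^{-1}\mat{t_{1}}{0}{(u-i)c}{t_{2}}. $$
Now $\tau$ itself is the cocycle of $\mc{T}\otimes\ohat$ in the frame $g$. Its stable coordinate line is $\ker\HT$, since $g(e_{1}-\mf{z}e_{2})=e_{1}$ on $\Xw$ and $g(\mf{x}e_{1}+e_{2})=e_{2}$ on $\Y$. So each extension is obtained from (\ref{ht}) by tensoring with the sheaf with cocycle $\lambda_{i}t_{2}^{-1}$ and pushing out along $i+1$, respectively $u-i$. Apply Lemma \ref{line}.
\end{proof}

\subsection{Cancellation}

\begin{prop}\label{cancel1}
On $\Xw$, for every $n\geq0$, the natural maps
$$ H^{0}(\Xw,\LL_{n})\ra H^{0}(\Xw,\D/\F^{n+1}),\qquad H^{1}(\Xw,\D/\F^{n+1})\ra H^{1}(\Xw,\LL_{0}) $$
are bijective. Moreover $H^{0}(\Xw,\D)=0$.
\end{prop}

\begin{proof}
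The case $n=0$ is trivial. Assume the result for $n$ and consider
$$ 0\ra\LL_{n+1}\ra\D/\F^{n+2}\ra\D/\F^{n+1}\ra0. $$
The first connecting map is bijective by Lemma \ref{step}(1), and $H^{2}(\Xw,\LL_{n+1})=0$. This gives the result for $n+1$. It follows that a section of $\D$ lies in every $\F^{n}$, so it is zero.
\end{proof}

Put $a_{n}=\prod_{0\leq i<n}(u-i)\in S$. For an open weight this is non-zero.

\begin{prop}\label{cancel2}
Let the weight be open, let $U$ be $\Y$ or $\Y'$, and let $n\geq0$. Then $H^{0}(U,\E_{n+1})=H^{0}(U,\LL_{0})$, the map $H^{1}(U,\E_{n})\ra H^{1}(U,\E_{n+1})$ is killed by $a_{n}$, and $H^{2}(U,\E_{n})=0$.
\end{prop}

\begin{proof}
The connecting maps of Lemma \ref{step}(2) are injective, so every section of $\E_{i+2}$ lies in $\E_{i+1}$. This is the first claim. Let $\xi\in H^{1}(U,\E_{i+1})$. By the same lemma, $(u-i)\xi$ has the same image in $H^{1}(U,\LL_{i})$ as the boundary of some section of $\LL_{i+1}$. That boundary dies in $H^{1}(U,\E_{i+2})$, so there $(u-i)\xi$ comes from $H^{1}(U,\E_{i})$. Taking $i=n-1,\dots,0$ gives the second claim. The third holds for each graded piece.
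\end{proof}

\begin{coro}\label{free}
For any slope datum, $V$ and $M$ are free $S$-modules.
\end{coro}

\begin{proof}
We need only exclude torsion, and $M$ consists of sections of a line bundle on $\Xw\times\Sp S$. Let $\varpi$ generate the maximal ideal of a point $\kappa$ of $\Sp S$. The sequence $0\ra D\overset{\varpi}{\ra}D\ra D_{\kappa}\ra0$ is exact, so the $\varpi$-torsion of $H^{1}(X(\mb{C}),D)$ is a quotient of $H^{0}(X(\mb{C}),D_{\kappa})$. A non-zero section of a local system on a connected space is non-zero everywhere. Thus the last group embeds in $H^{0}(\Xw,\D_{\kappa})$, which is zero by Proposition \ref{cancel1}.
\end{proof}

\subsection{The overconvergent Eichler-Shimura map}\label{sec:es}

Let $\pi=\smat{p^{m}}{0}{0}{1}$ with $m\geq1$. The maps $x\mapsto x$ and $x\mapsto x\pi$ of $\Xinf$ induce finite \'etale maps $p_{1},p_{2}$ from the curve of level $K_{0}(p)\cap\pi K_{0}(p)\pi^{-1}$ to $\X$. The rule $\mu\mapsto\pi\cdot\pi^{\ast}\mu$ defines $\varphi:p_{2}^{\ast}\D\ra p_{1}^{\ast}\D$, and
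\begin{equation}\label{hecke}
U_{p}^{m}=\mathrm{tr}_{p_{1}}\circ\varphi\circ p_{2}^{\ast}.
\end{equation}
Since $\pi^{\ast}\mf{z}=p^{m}\mf{z}$, we have
$$ p_{1}^{-1}\Xw\sub p_{2}^{-1}\Xw,\qquad p_{2}^{-1}\Y\sub p_{1}^{-1}\Y, $$
and $g\pi(\pi^{\ast}g)^{-1}=\pi$ for both choices of $g$. So over $p_{1}^{-1}W\cap p_{2}^{-1}W$ the map $\varphi$ is still $\pi\cdot\pi^{\ast}$ in the new frame. It preserves the $\F^{n}$ and the $\E_{n}$, and it acts on $\LL_{i}$ as $p^{mi}\pi^{\ast}$. On $\LL_{0}=\what^{\chi}$ this is the map which defines $U_{p}^{m}$ on overconvergent forms.

\begin{defi}
The map $ES$ is the composite
$$ H^{1}(\X,\D)\ra H^{1}(\Xw,\D)\ra H^{1}(\Xw,\D/\F^{1})=M^{\dg,w}_{\Cp}(-1). $$
\end{defi}

All the sheaves are defined over $\Qp$, so $ES$ is $G$-equivariant. The two arrows are Hecke-equivariant by the above and the invariance of $\mf{z}$ away from $p$. So is the last identification, because it is natural for \'etale maps and a finite \'etale trace is \'etale locally a sum. Hence $ES$ respects slope decompositions and induces $\mb{T}$-linear maps $V_{\Cp}\ra M_{\Cp}(-1)$. These are compatible with changes of $S$, $h$, $s$ and $w$, and they glue to $\mc{ES}$.

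\begin{rema}\rm
The Galois action on $\mbf{V}$ and the map $\mc{ES}$ are those of \cite{chj}. Indeed, both constructions commute with specialization to the closed points $\kappa$ of $\Sp S$. On $V$ and $M_{\Cp}$ the kernel of specialization consists of the multiples of $\varpi$, so by Corollary \ref{free} it is enough to compare them at each $\kappa$. There the sheaf of \cite[\S4.2]{chj} is defined like $\D$, with $D^{\circ}/p^{n}$ replaced by a finite quotient. The resulting map from $\D$ to that sheaf corresponds, $G$-equivariantly, to the identity of $H^{1}(X(\mb{C}),D_{\kappa})$. It commutes with the maps to $\what^{\chi}$, because our projection is
$$ \mu\mapsto(g\mu)(1)=\mu(\chi(1+\mf{z}x)), $$
which is the formula of \cite[\S4.4]{chj}.
\end{rema}

\section{The overconvergent Eichler-Shimura map over the eigencurve}\label{sec:results}

\subsection{Discarding large slopes}

Fix a slope datum. Put $N=\lfloor h\rfloor+1$ and choose $m\geq2w$ so large that
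$$ e:=(m-s)N\geq mh+1. $$
Let $T=U_{p}^{m}$, and let $P(t)=\prod(1-t\alpha^{-m})\in S[t]$, where $\alpha$ runs over the roots of $Q$. Then $P(T)$ kills $V$ and $M$, and
\begin{equation}\label{P}
P(0)=1,\qquad P(p^{e}t)\in1+pS^{\circ}[t].
\end{equation}
For an $S[T]$-module $B$ write $B[P]$ for the kernel of $P(T)$; note that $T$ is bijective on $B[P]$. We call $B$ \emph{negligible} if $P(T)$ is bijective on it. Kernels and cokernels of maps between negligible modules are negligible.

\medskip

Over $\X'$ we have $|\mf{z}|\leq|p|^{-w}$, and so $|\pi^{\ast}\mf{z}|\leq|p|^{w}$. In other words
$$ p_{1}^{-1}\X'\sub p_{2}^{-1}\Xw\sub p_{2}^{-1}\X'. $$
Thus (\ref{hecke}) defines a map
$$ T':H^{q}(\Xw,\D)\ra H^{q}(\X',\D) $$
whose composite with restriction, in either order, is $T$. It also follows that $p_{2}^{-1}\Z\sub p_{1}^{-1}\Z$. So $T$ acts on cohomology with supports in $\Z$: pull back by $p_{2}$, apply $\varphi$, enlarge the support to $p_{1}^{-1}\Z$ and take the trace. We obtain a $T$-equivariant exact sequence
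\begin{equation}\label{global}
H^{0}(\X',\D)\ra H^{1}_{\Z}(\D)\ra H^{1}(\X,\D)\ra H^{1}(\X',\D)\ra H^{2}_{\Z}(\D).
\end{equation}
By excision, $H^{q}_{\Z}$ and its operator $T$ involve only the sheaf on $\Y$ and the map $\varphi$ on $p_{2}^{-1}\Y$. They are therefore defined for $\F=\E_{n}$, $\D/\E_{n}$ and $\LL_{i}$ as well, and there are exact sequences
\begin{equation}\label{local}
H^{q-1}(\Y,\F)\ra H^{q-1}(\Y',\F)\ra H^{q}_{\Z}(\F)\ra H^{q}(\Y,\F)\ra H^{q}(\Y',\F).
\end{equation}

\begin{lemm}\label{tails}
For $n\geq N$ and all $q$, the following modules are negligible:
$$ H^{q}(\Xw,\F^{n}),\quad H^{q}(\Xw,\LL_{n}),\quad H^{q}_{\Z}(\D/\E_{n}),\quad H^{q}_{\Z}(\LL_{n}). $$
\end{lemm}

\begin{proof}
Let $\F$ be one of these sheaves, with the lattice $\F^{+}$ induced by $D^{\circ}$. By (\ref{taylor}), $p^{-e}\varphi$ preserves $\F^{+}$. So $T=p^{e}T_{0}$, where $T_{0}$ acts compatibly on the cohomology of all the $\F^{+}/p^{r}$. By (\ref{P}), $P(p^{e}T_{0})-1$ is nilpotent on each of these groups. Thus $P(p^{e}T_{0})$ is bijective on them, and so on their $\varprojlim_{r}$ and $\varprojlim^{1}_{r}$. Now use (\ref{rlim}), which holds with supports because it holds for $\Y$ and $\Y'$.
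\end{proof}

\subsection{The contributions of the two loci}

\begin{prop}\label{first}
The map $H^{1}(\Xw,\D)[P]\ra M^{\dg,w}_{\Cp}(-1)[P]$ is bijective.
\end{prop}

\begin{proof}
By Proposition \ref{cancel1}, the long exact sequence of $\F^{N+1}\sub\D$ on $\Xw$ reads
$$ H^{0}(\LL_{N})\ra H^{1}(\F^{N+1})\ra H^{1}(\D)\ra M^{\dg,w}_{\Cp}(-1)\ra H^{2}(\F^{N+1}). $$
By Lemma \ref{tails} the third arrow has negligible kernel, and $P(T)$ is injective on the last term. So an element killed by $P(T)$ has a lift, and exactly one of its lifts is killed by $P(T)$.
\end{proof}

\begin{prop}\label{second}
The image of $H^{0}(\Y',\LL_{0})\ra H^{1}_{\Z}(\D)$ contains $a_{N}H^{1}_{\Z}(\D)[P]$, and $a_{N}H^{2}_{\Z}(\D)[P]=0$.
\end{prop}

\begin{proof}
By Lemma \ref{tails}, any class in $H^{q}_{\Z}(\D)[P]$ comes from some $\xi\in H^{q}_{\Z}(\E_{N})$. We apply Proposition \ref{cancel2} to (\ref{local}). If $q=1$, then $a_{N}\xi$ dies in $H^{1}(\Y,\E_{N+1})$. Its image in $H^{1}_{\Z}(\E_{N+1})$ therefore comes from $H^{0}(\Y',\E_{N+1})=H^{0}(\Y',\LL_{0})$. If $q=2$, then $\xi$ comes from $H^{1}(\Y',\E_{N})$, so $a_{N}\xi$ dies in $H^{2}_{\Z}(\E_{N+1})$.
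\end{proof}

\subsection{Results}

Let $\mc{K}_{S}$ and $\mc{I}_{S}$ be the kernel and image of $ES:V_{\Cp}\ra M_{\Cp}(-1)$, and consider the $G$-equivariant $S_{\Cp}$-linear map
$$ \partial:H^{0}(\Y',\LL_{0})\ra H^{1}_{\Z}(\D)\ra H^{1}(\X,\D)\overset{\pr}{\longrightarrow}V_{\Cp}. $$

\begin{theo}\label{exact}
We have $a_{N}M_{\Cp}(-1)\sub\mc{I}_{S}$ and $a_{N}\mc{K}_{S}\sub\mathrm{im}\,\partial\sub\mc{K}_{S}$.
\end{theo}

\begin{proof}
Let $f\in M_{\Cp}(-1)$, and lift it to $\xi\in H^{1}(\Xw,\D)[P]$ by Proposition \ref{first}. The boundary of $T'\xi$ in (\ref{global}) lies in $H^{2}_{\Z}(\D)[P]$. So by Proposition \ref{second}, $a_{N}T'\xi$ extends to a class $\zeta$ on $\X$. Then $ES(\pr\zeta)=a_{N}Tf$. As $T$ is bijective on $M$, the first inclusion follows.

Now let $\zeta\in\mc{K}_{S}$. By Proposition \ref{first} it vanishes on $\Xw$. Applying $T'$ shows that $T\zeta$ vanishes on $\X'$, so $T\zeta$ lifts to some $\xi\in H^{1}_{\Z}(\D)$. The class $P(T)\xi$ comes from $H^{0}(\X',\D)$. On this group $T$ factors through $H^{0}(\Xw,\D)=0$, so $T\xi\in H^{1}_{\Z}(\D)[P]$. By Proposition \ref{second}, $a_{N}T^{2}\zeta\in\mathrm{im}\,\partial$. As $T$ is bijective on $\mc{K}_{S}$, the second inclusion follows. The third holds because classes supported in $\Z$ vanish on $\Xw$.
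\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work on one of the affinoids $\Sp\mb{T}$.

\medskip

(1) By Corollary \ref{free}, $V$, $M$ and $\mb{T}$ are torsion-free over $S$. At a smooth point the local ring of $\mb{T}$ is a discrete valuation ring. Its maximal ideal contains a non-zero element of $S$, which acts injectively on $V$ and $M$. So these modules are free there. The sheaves $\mc{K}$ and $\mc{I}$ are then coherent subsheaves of vector bundles on the smooth curve $\mc{C}^{\sm}_{\Cp}$, so they are vector bundles. The cokernel of $\mc{ES}$ is coherent, so its support is Zariski closed. By Theorem \ref{exact} it is killed on $\Sp\mb{T}$ by $a_{N}$, which has finitely many zeros.

\medskip

(2) By (\ref{ends}) and Lemma \ref{line},
$$ H^{0}(\Y',\LL_{0})(\epsilon_{\mc{C}}^{-1})=B\ctens\Cp,\qquad\text{where }B=\what^{\chi^{-1}}(\Y') $$
is a Banach $S$-module with trivial $G$-action. The unit ball of $B\ctens\Cp$ consists of uniformly bounded sections of $\D$, so $\partial$ is continuous by Proposition \ref{comparison}.

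Let $J\sub\mc{K}_{S}(\epsilon_{\mc{C}}^{-1})$ be the $S_{\Cp}$-span of $\partial(B)$. It is generated by invariants, so it is trivial by Lemma \ref{descent}(1). Like any submodule of a finite $S_{\Cp}$-module it is closed, so it contains $\mathrm{im}\,\partial$. Theorem \ref{exact} now gives
$$ a_{N}J\sub a_{N}\mc{K}_{S}(\epsilon_{\mc{C}}^{-1})\sub J. $$
By Lemma \ref{descent}(2) the middle term is trivial, and it is isomorphic to $\mc{K}_{S}(\epsilon_{\mc{C}}^{-1})$. The invariants $\mc{K}^{0}_{S}$ of the latter form a finite $\mb{T}$-module, whose associated sheaf is $\mc{K}^{0}$. This module is free over $S$, so $\mc{K}^{0}$ is locally free on $\mc{C}^{\sm}$ as in (1).

\medskip

(3) The sequence splits locally on $\mc{C}^{\sm}$ because $\mc{I}$ is projective on its affinoids. By Theorem \ref{exact} and Lemma \ref{descent}(2) we have $\mc{I}_{S}=\mc{I}^{0}_{S}\ctens\Cp(-1)$ for a $\mb{T}$-submodule $\mc{I}^{0}_{S}\sub M$, which is free over $S$. With $\psi=\epsilon_{\mc{C}}\epsilon$ it follows that
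$$ \Hom_{S_{\Cp}}(\mc{I}_{S},\mc{K}_{S})=\Hom_{S}(\mc{I}^{0}_{S},\mc{K}^{0}_{S})\ctens\Cp(\psi). $$
By Lemma \ref{tate}, $u+1$ kills $H^{0}$ and $H^{1}$ of $G$ on this module. In particular $H^{0}$, being torsion-free, is zero.

An $S_{\Cp}$-linear section of $V_{\Cp}\ra\mc{I}_{S}$ gives a class in this $H^{1}$. Since $u+1$ kills the class, there is a $G$-equivariant $S_{\Cp}$-linear map $\sigma:\mc{I}_{S}\ra V_{\Cp}$ with $ES\circ\sigma=u+1$. For a Hecke operator $t$, the commutator $t\sigma-\sigma t$ lies in $H^{0}$ and so vanishes. Thus $\sigma$ is a map of sheaves on $\Sp\mb{T}$, and $\sigma/(u+1)$ is an equivariant splitting where $u\neq-1$.

On an affinoid $U\sub\Sp\mb{T}$ on which $u+1$ is a unit, two $G$-equivariant splittings differ by an invariant element of $\Hom_{\oo(U)}(\mc{I}^{0}(U),\mc{K}^{0}(U))\ctens\Cp(\psi)$. This is zero by Lemma \ref{tate}. So the splittings are unique, and therefore they glue.
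\end{proof}

\subsection{Non-critical points}\label{sec:noncrit}

With slightly more care one factor of $a_{N}$ can be saved.

\begin{prop}\label{sharp}
The cokernel of $V_{\Cp}\ra M_{\Cp}(-1)$ is killed by $a_{N-1}=\prod_{0\leq i\leq h-1}(u-i)$. Hence at any point where $\mc{ES}$ is not surjective, $u$ is a non-negative integer and $v_{p}(U_{p})\geq u+1$. In particular $\mc{ES}$ is surjective at classical points of weight $k$ and slope $<k-1$.
\end{prop}

\begin{proof}
Each connected component of $\Y_{\Cp}$ meets $\Y'_{\Cp}$, since $\X_{\Cp}$ is connected. By Lemma \ref{line} and the identity theorem, $H^{q}(\Y,\LL_{i})\ra H^{q}(\Y',\LL_{i})$ is therefore injective, and by (\ref{local}) its cokernel is $H^{q+1}_{\Z}(\LL_{i})$.

Consider the twist of (\ref{ht}) with cocycle $\lambda_{N-1}t_{2}^{-1}\tau$, equipped with $\varphi=p^{m(N-1)}\pi\cdot\pi^{\ast}$. It is an extension of $\LL_{N}$ by $\LL_{N-1}$ compatible with $\varphi$. By Lemma \ref{line} its connecting map is a $T$-equivariant bijection $H^{1}_{\Z}(\LL_{N})\ra H^{2}_{\Z}(\LL_{N-1})$. So the target is negligible.

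Since $\D/\E_{N}$ has negligible cohomology, a class in $H^{2}_{\Z}(\D)[P]$ lifts to $H^{2}_{\Z}(\E_{N})[P]$. By what we have just shown it then comes from $H^{2}_{\Z}(\E_{N-1})$. As in Proposition \ref{second} it is killed by $a_{N-1}$, and the proof of Theorem \ref{exact} gives the first claim. For the others, take $h$ to be the slope of the point.
\end{proof}

\section{Appendix}

Let $(S,\chi)$ be an open weight. We call a finite $S_{\Cp}$-module $J$ with a semilinear $G$-action \emph{trivial} if $J=J^{0}\ctens\Cp$ for a finite $S$-module $J^{0}$ with trivial action. In that case $J^{0}=J^{G}$.

\begin{lemm}\label{descent}
Let $J$ be a submodule of a finite free $S_{\Cp}$-module, equipped with a semilinear $G$-action.
\begin{enumerate}
\item If $J$ is generated by $J^{G}$, then it is trivial.
\item If $J$ is trivial, then so is any $G$-stable submodule $J'$ which contains $aJ$ for some non-zero $a\in S$.
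\end{enumerate}
\end{lemm}

\begin{proof}
A $G$-stable subspace of $\Cp^{n}$ is defined over $\Qp$, because its reduced echelon basis is $G$-invariant. Applying this to $J'/aJ\sub(J^{0}/aJ^{0})\otimes\Cp$ proves (2).

For (1), let $J^{0}$ be the $S$-span of finitely many invariant generators. It is free over $S$, say with basis $(v_{i})$. Suppose that $\sum f_{i}v_{i}=0$ with $f_{i}\in S_{\Cp}$. Let $\ell:\Cp\ra\Qp$ be a continuous linear form, extended to $S_{\Cp}\ra S$. For each maximal ideal $\mf{m}$ of $S$, the kernel of $(J^{0}/\mf{m}J^{0})\otimes\Cp\ra J/\mf{m}J$ is defined over $\Qp$, and so is stable under $1\otimes\ell$. Hence $\sum\ell(f_{i})v_{i}\in\bigcap_{\mf{m}}\mf{m}J=0$. Thus $\ell(f_{i})=0$ for all $\ell$, and so $f_{i}=0$.
\end{proof}

The last lemma is a well known consequence of Tate's estimates; compare the splitting argument of \cite[\S6]{ais}.

\begin{lemm}\label{tate}
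Let $B$ be a Banach $S$-module with trivial $G$-action, and let $\psi=(\chi\circ\epsilon)\epsilon$. Then $u+1$ kills $H^{q}(G,B\ctens\Cp(\psi))$ for $q=0,1$.
\end{lemm}

\begin{proof}
Restriction to an open subgroup is injective, so we may replace $G$ by $G_{k_{n}}$ with $n$ large. Using an orthonormal $\Qp$-basis of $B$ and the open mapping theorem, (B) gives $H^{1}(H,B\ctens\Cp)=0$ and $(B\ctens\Cp)^{H}=B\ctens\Cp^{H}$. Our two groups therefore embed in the kernel and the cokernel of $\psi(\gamma_{n})\gamma_{n}-1$ on
$$ (B\otimes k_{n})\oplus(B\ctens k_{n}^{\perp}). $$
For large $n$ this operator is invertible on the second summand, by (B) and since $\psi(\gamma_{n})\ra1$. On the first it is multiplication by $\exp\big((u+1)\log\epsilon(\gamma_{n})\big)-1$, which for large $n$ is $u+1$ times a unit of $S$.
\end{proof}

\begin{thebibliography}{BCGP}

\bibitem[AI]{ai} F. Andreatta and A. Iovita, \emph{Overconvergent de Rham Eichler-Shimura morphisms}, arXiv:2006.02185.

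\bibitem[AIS]{ais} F. Andreatta, A. Iovita and G. Stevens, \emph{Overconvergent Eichler-Shimura isomorphisms}, J. Inst. Math. Jussieu 14 (2015), 221--274.

\bibitem[BC]{bc} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008), 303--337.

\bibitem[BCGP]{bcgp} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.

\bibitem[BP]{bp} G. Boxer and V. Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem[Buz]{buz} K. Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320 (2007), 59--120.

\bibitem[CS]{cs} A. Caraiani and P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017), 649--766.

\bibitem[CHJ]{chj} P. Chojecki, D. Hansen and C. Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. 22 (2017), 191--262.

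\bibitem[DT]{dt} F. Diamond and R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994), 435--462.

\bibitem[DRW]{drw} H. Diao, G. Rosso and J.-F. Wu, \emph{Overconvergent Eichler-Shimura morphisms for $\mathrm{GSp}_{4}$}, arXiv:2506.02643.

\bibitem[Fal]{fal} G. Faltings, \emph{Hodge-Tate structures and modular forms}, Math. Ann. 278 (1987), 133--149.

\bibitem[FM]{fm} J. Fresnel and M. Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. 145 (1986), 159--210.

\bibitem[Han]{han} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. 730 (2017), 1--64.

\bibitem[Pan]{pan} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022), e7.

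\bibitem[RC]{rc} J. E. Rodr\'iguez Camargo, \emph{$p$-adic Eichler-Shimura maps for the modular curve}, arXiv:2102.13099.

\bibitem[Sch1]{sch} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, 4 (2016), e6.

\bibitem[Sch2]{survey} P. Scholze, \emph{Perfectoid spaces: a survey}, in Current developments in mathematics 2012, Int. Press (2013), 193--227.

\bibitem[Sch3]{torsion} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066.

\bibitem[Tat]{tate} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields (Driebergen, 1966), Springer (1967), 158--183.

\end{thebibliography}

\end{document}
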